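\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\prt}{\partial}

\begin{document}

\title{Exact Threshold and Maximal Lifetime of\\
Negative Electric Current in Semiconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A nonuniform space charge can drive the current through a semiconductor
against a constant applied voltage. Exact limits of this effect are derived
from the nonlinear drift--diffusion equations with absorbing contacts. For two
kinds of carriers in plane geometry, a necessary and sufficient condition on
the total charges is found, covering all profiles and all times. For one kind
of carriers, distributed arbitrarily in three dimensions, the current cannot
be negative after one eighth of the transit time. This constant is optimal,
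and on any shorter interval the current can follow any small smooth waveform.
For two kinds of carriers with equal diffusion coefficients and relaxation
widths, the total duration of negative current is less than one transit time
of the slower carriers, however large the charges are.
\end{abstract}

\noindent PACS: 72.20.--i, 72.20.Ht, 05.60.--k

\noindent{\bf keywords:} drift--diffusion equations, space charge, transient
current, current reversal

\vspace{8mm}

Transient currents are among the main sources of information on charge
transport in semiconductors and insulators \cite{Snowden}. When the charge
inside a sample is comparable with that on its electrodes, the carriers move
in a field which is largely their own, and the transport problem becomes
nonlinear. The initial distribution of such a charge is seldom known in
detail. It is therefore important to know which properties of the current hold
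for every distribution.

Yukalov and Yukalova \cite{YY} showed that the current can then flow against
the applied voltage. Their sufficient condition refers to infinitely thin
layers at the moment $t=0$. For one positive layer of dimensionless charge $Q$
at the relative depth $a$, it reads $a<1/2-1/(4\pi Q)$, which requires
$Q>1/2\pi$. Later work \cite{YYS,YY2,YY3} included diffusion, relaxation and
noise. In Ref.~\cite{YY2} the same threshold $1/2\pi$ was obtained for a
neutral double layer, and it was observed numerically that the negative current
may start after a delay. In these papers the evolution is treated
approximately or numerically, with the conclusion that the effect is confined
to times much shorter than the transit time. Related results belong to the
theory of space charge in dielectrics, where the drift of one kind of carriers
is solved by characteristics \cite{MR,HS}, the current is expressed through
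the fields at the electrodes or through the zero--field plane \cite{Lind,GP},
and conditions for the inversion of a discharge current have been studied
\cite{Lep}.

In this Letter we optimize over all initial distributions, making no
approximations in the equations. We find (A) the exact threshold and the
greatest possible amplitude of the negative current, (B) its exact maximal
lifetime in a unipolar sample, (C) the dependence of this lifetime on the
charge, together with the possible patterns of reversals, and (D) limits on
its duration in a bipolar sample which do not depend on the charges. Each
result is stated after its derivation.

Take a plane sample of width $L$ and permittivity $\varepsilon$ under a
constant voltage $V_0>0$. Let $\mu$ be the smallest absolute mobility of the
carriers present. We measure length in units of $L$, field in units of
$V_0/L$, charge density in units of $\varepsilon V_0/4\pi L^2$, and time in
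units of the transit time
$$ \tau_0\equiv\frac{L^2}{\mu V_0} . $$
Denote by $p\ge0$ and $n\ge0$ the absolute charge densities of holes and
electrons, and by $\mu_1,\mu_2\ge1$ their absolute mobilities in units of
$\mu$. The equations of Ref.~\cite{YY} become
\be\label{cont}
\begin{aligned}
&\prt_t p+\prt_x(\mu_1pE-D_1\prt_xp)+\gamma_1p=0 ,\\
&\prt_t n+\prt_x(-\mu_2nE-D_2\prt_xn)+\gamma_2n=0 ,
\end{aligned}
\ee
\be\label{poisson}
\prt_xE=p-n ,\qquad \int_0^1E\,dx=1 ,
\ee
with diffusion coefficients $D_i\ge0$ and relaxation widths $\gamma_i\ge0$.
The initial densities are arbitrary bounded nonnegative functions, with the
charges
$$ P\equiv\int_0^1p(x,0)\,dx ,\qquad N\equiv\int_0^1n(x,0)\,dx . $$
In the notation of Ref.~\cite{YY}, $P=4\pi Q_1$ and $N=4\pi|Q_2|$.

The contacts are assumed to absorb carriers and to inject none. For $D_i>0$
this is the Dirichlet condition: the density vanishes at $x=0$ and $x=1$. For
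$D_i=0$ the carriers follow the characteristics and are removed on reaching a
contact, and eq.~(\ref{cont}) holds in the weak sense. We deal throughout with
bounded nonnegative solutions. The densities cannot blow up, since the
compression terms $-\mu_1p(p-n)$ and $-\mu_2n(n-p)$ never increase the larger
of them.

As in Ref.~\cite{YY}, the current $J$ is the total current density averaged
over the sample. For $\gamma_i=0$ it is the current in the external circuit.
The displacement current averages to zero by eq.~(\ref{poisson}), and the
diffusion currents do so by the contact conditions. Hence
\be\label{J}
J(t)=\int_0^1\sigma E\,dx ,\qquad \sigma\equiv\mu_1p+\mu_2n .
\ee
Below, $z_+\equiv\max\{z,0\}$, and $\Theta$ is the unit--step function.

We begin with the threshold. Let $P_t\le P$ and $N_t\le N$ be the charges
remaining in the sample at time $t$. The solution of eq.~(\ref{poisson}) is
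\be\label{field}
E(x,t)=1+\int_0^1[\,y-\Theta(y-x)]\,[\,p(y,t)-n(y,t)]\,dy ,
\ee
so that $|E|\le1+P+N$. Introduce
$$ M\equiv\int_0^1x(p-n)\,dx ,\qquad
W\equiv\int_0^1\!\!\int_0^1\Theta(y-x)\,p(x)n(y)\,dx\,dy . $$
Multiplying eq.~(\ref{field}) by each density and integrating gives
$$ \int_0^1pE\,dx=P_t(1+M)-\frac{P_t^2}{2}+W ,\qquad
\int_0^1nE\,dx=N_t(1+M)+\frac{N_t^2}{2}-P_tN_t+W . $$
Therefore
\be\label{ident}
J(t)=F(P_t,N_t)+\mu_1(W+P_tM)+\mu_2(W+N_tM) ,
\ee
where
\be\label{F}
\begin{aligned}
F(P,N)&\equiv\mu_1P\Big(1-\frac P2\Big)+\mu_2N\Big(1-P+\frac N2\Big)\\
&=\frac12\left[\mu_1-(\mu_1+\mu_2)(P-1)^2+\mu_2(P-1-N)^2\right] .
\end{aligned}
\ee

Suppose that $P_t\ge N_t$. Since $\Theta(y-x)\ge y-x$ on the unit square,
$$ W\ge P_t\int_0^1xn\,dx-N_t\int_0^1xp\,dx\ge-P_tM . $$
Thus $W+P_tM\ge0$. The number $W+N_tM$ lies between $W$ and $W+P_tM$, so it is
nonnegative too. Consequently,
\be\label{static}
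J(t)\ge F(P_t,N_t)\qquad(P_t\ge N_t) .
\ee
For any $P$ and $N$, the value $F(P,N)$ is approached at $t=0$ by two layers
shrinking to $x=0$, with the electrons to the left of the holes, because then
$W=0$ and $M\to0$. The case $N_t\ge P_t$ follows from the symmetry which
replaces $x$ by $1-x$ and interchanges the two kinds of carriers, leaving $J$
unchanged.

As the charges decrease with time, we have to minimize $F(P_t,N_t)$ over
$P_t\le P$ and $N_t\le N$. The first line of eq.~(\ref{F}) shows that $F\ge0$
for $P_t\le1$, and that $F$ decreases with $P_t$ for $P_t>1$. The second line
shows that for $P>1$ the minimum of $F(P,N_t)$ is at $N_t=\min\{N,P-1\}$.
Together with the symmetry, this yields
\be\label{lower}
J(t)\ge\min\{0,G_1,G_2\}\qquad(t\ge0) ,
\ee
where
\be\label{G}
\begin{aligned}
G_1&\equiv\tfrac12\left[\mu_1-(\mu_1+\mu_2)(P-1)_+^2+\mu_2(P-1-N)_+^2\right],\\
G_2&\equiv\tfrac12\left[\mu_2-(\mu_1+\mu_2)(N-1)_+^2+\mu_1(N-1-P)_+^2\right].
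\end{aligned}
\ee

Let us show that a negative $G_1$ is actually approached by solutions. The
case of $G_2$ is symmetric. If $G_1<0$, then $P>1$. When $N\le P-1$, we have
$G_1=F(P,N)$, which is approached at $t=0$. When $N>P-1$, the excess electrons
must first leave the sample. Choose a small $\delta>0$ with
$N_a\equiv P-1+2\delta<N$, then a small $h>0$, and finally $0<\eta<h$. Spread
the holes uniformly over the middle third of $(3h,4h)$, the electron charge
$N_a$ over the middle third of $(2h,3h)$, and the remaining electrons over
$(0,\eta)$. In the field of the full solution, eq.~(\ref{cont}) is linear. So
$n=n_a+n_b$, where $n_a$ and $n_b$ evolve from the two groups of electrons.

Let $0\le\chi\le1$ be a smooth function equal to one on the initial hole layer
and to zero outside $(3h,4h)$. Then
$$ \left|\frac{d}{dt}\int_0^1\chi p\,dx\right|=
\left|\int_0^1(\mu_1E\chi'+D_1\chi''-\gamma_1\chi)\,p\,dx\right|\le C_h , $$
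where $C_h$ is independent of $\eta$, because $|E|\le1+P+N$. The same argument
applies to $n_a$, and we take $C_h$ to serve for both. Up to the time
$t_0\equiv h/C_h$, each of these two groups therefore keeps all but at most $h$
of its initial charge in its own interval. For $x<h$, the contribution of
$n_b$ to eq.~(\ref{field}) is at least $-hN$. Thus, for small $h$,
$$ E(x,t)\ge1-P+N_a-O(h)\ge\delta\qquad(x<h,\ t\le t_0) . $$
Now take $w(x)\equiv h^2-(h-x)_+^2$. This function is concave and
nondecreasing, $w(0)=0$, and $w'=0$ for $x\ge h$. Integrating by parts and
dropping the nonpositive terms due to diffusion, relaxation and outflow, we get
$$ \frac{d}{dt}\int_0^1wn_b\,dx\le-\mu_2\delta\int_0^1w'n_b\,dx
\qquad(t\le t_0) . $$
Initially $\int wn_b\,dx\le2h\eta N$. Also $w+hw'/2\ge h^2$, and the total
charge of $n_b$ does not increase. Hence
$$ h^2t_0\int_0^1n_b(x,t_0)\,dx\le
\int_0^{t_0}\!\!\int_0^1\Big(w+\frac h2w'\Big)n_b\,dx\,dt\le
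2h\eta N\Big(t_0+\frac{h}{2\mu_2\delta}\Big) . $$
For small $\eta$, the charge of $n_b$ at $t_0$ is less than $h$. At that moment
$P_t=P+O(h)$, $N_t=N_a+O(h)$, $M=O(h)$ and $W=O(h)$. Equation (\ref{ident})
gives $J(t_0)=G_1+2\mu_2\delta^2+O(h)$, which is arbitrarily close to $G_1$. We
have proved the following.

\medskip\noindent
(A) {\it Fix any $\mu_i$, $D_i$, $\gamma_i$ and the charges $P$, $N$. Plane
initial profiles giving a negative current at some time exist if and only if
\be\label{crit}
\min\{G_1,G_2\}<0 .
\ee
In that case $\min\{G_1,G_2\}$ is the infimum of $J(t)$ over all profiles and
all times. The infimum of $J(0)$ is $F(P,N)$ for $P\ge N$, and is given by the
symmetric expression for $N\ge P$.}
\medskip

For $N=0$, condition (\ref{crit}) is $P>2$, that is, $Q_1>1/2\pi$. So no
profile and no delay can lower the unipolar threshold of Ref.~\cite{YY}. For a
neutral sample, $P=N$, a negative initial current also requires $P>2$, as for
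the double layer of Ref.~\cite{YY2}. But the true threshold (\ref{crit}) is
lower,
\be\label{neutral}
P>1+\sqrt{\frac{\min\{\mu_1,\mu_2\}}{\mu_1+\mu_2}} .
\ee
For example, when $\mu_2=3\mu_1$ and $3/2<P<2$, every neutral profile starts
with a positive current, and yet some of them reverse it later.

We turn to the lifetime, considering first one kind of carriers. Put $n=0$,
$\mu_1=1$, $D_1=D$ and $\gamma_1=\gamma$. A charge created by a narrow beam is
not a plane layer, so we now let $p$ depend also on the two transverse
coordinates. We take it periodic in them, with arbitrary periods, and denote
the transverse average by $\langle\cdots\rangle$. The equations are
\be\label{3d}
\prt_tp+{\bf E}\cdot\nabla p-D\Delta p=-p^2-\gamma p ,\qquad
{\bf E}={\bf e}_x-\nabla\phi ,\qquad-\Delta\phi=p ,
\ee
with $\phi=0$ on both contacts. The current and the remaining charge are
$$ J=\int_0^1\langle p\,(1-\prt_x\phi)\rangle\,dx ,\qquad
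q\equiv\int_0^1\langle p\rangle\,dx . $$

Suppose that $0\le p\le m$ at some moment. Expand $p$ in transverse Fourier
modes $p_{\bf k}(x)$, and put $k=|{\bf k}|$. The Dirichlet Green function of
$-\prt_x^2+k^2$ is
$$ \Gamma_k(x,y)=\frac{\cosh k(1-|x-y|)-\cosh k(1-x-y)}{2k\sinh k} , $$
the case $k=0$ being understood as a limit. The $x$--derivative of the first
term is odd under $x\leftrightarrow y$. It drops out of $J$, since
$p_{-\bf k}=p_{\bf k}^*$. There remains
\be\label{fourier}
J=q-\frac12\int_0^1\!\!\int_0^1\sum_{\bf k}
\frac{\sinh k(1-x-y)}{\sinh k}\;p_{\bf k}^*(x)\,p_{\bf k}(y)\,dx\,dy .
\ee

For $0<s\le1$, let $H_s$ be the operator multiplying the transverse modes by
$\sinh k(1-s)/\sinh k$. It is symmetric. Moreover, $H_sf$ is the value at the
depth $s$ of the harmonic function equal to $f$ on the left contact and to zero
on the right one. By the maximum principle, $0\le f\le m$ implies
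$0\le H_sf\le(1-s)m$. For $x+y>1$, the sum in eq.~(\ref{fourier}) equals
$-\langle p(x)H_{2-x-y}\,p(y)\rangle\le0$. For $x+y\le1$, it equals
$\langle p(x)H_{x+y}\,p(y)\rangle$, and the operator may be applied to either
factor. In both cases the sum does not exceed
$$ m\,(1-x-y)_+\min\{\langle p(x)\rangle,\langle p(y)\rangle\}\le
m\left[\Big(\frac12-y\Big)_+\langle p(x)\rangle+
\Big(\frac12-x\Big)_+\langle p(y)\rangle\right] . $$
The integral of the right--hand side over $x$ and $y$ is $mq/4$. Therefore
\be\label{eight}
J\ge q\Big(1-\frac m8\Big) .
\ee

A negative current thus needs a peak density above $8$. Coulomb repulsion does
not allow such a density to persist, as follows from the well--known decay law
of unipolar space charge \cite{Sig}. Indeed, let $m(t)$ solve
\be\label{m}
\dot m=-m^2-\gamma m ,\qquad\mbox{so that}\qquad
\frac1{m(t)}=\frac{e^{\gamma t}}{m(0)}+\frac{e^{\gamma t}-1}{\gamma} ,
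\ee
where $m(0)$ is the supremum of the initial density. By eq.~(\ref{3d}),
$$ (\prt_t+{\bf E}\cdot\nabla-D\Delta+p+m+\gamma)(p-m)=0 . $$
The maximum principle, or integration along characteristics if $D=0$, gives
$p\le m(t)$. From eqs.~(\ref{eight}) and (\ref{m}), $J(t)\ge0$ for
$t\ge T_\gamma$, where
\be\label{Tg}
T_\gamma\equiv\frac1\gamma\ln\Big(1+\frac\gamma8\Big)\le\frac18 ,
\qquad T_0\equiv\frac18 .
\ee

To see that this time cannot be reduced, put $D=0$ and take a plane layer of
uniform density $m(t)$ on an interval $[x_0(t),x_1(t)]$ with the centre $a$. By
eq.~(\ref{field}), the field in the layer is $v+m(x-a)$, where
$$ v\equiv1+q\Big(a-\frac12\Big) ,\qquad q=m(x_1-x_0) ,\qquad J=qv . $$
While the layer is inside the sample, it is an exact solution, provided that
eq.~(\ref{m}) holds and
$$ \dot x_0=v-\frac q2 ,\qquad\dot x_1=v+\frac q2=1+qa . $$
These equations imply
\be\label{qv}
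\dot q=-\gamma q ,\qquad\dot v=(q-\gamma)v+\gamma .
\ee
Given $T<T_\gamma$, choose $m(0)$ so large that $m(T)>8$. Prescribe $x_0(T)=0$
and $x_1(T)=1/2$, so that $v(T)=1-m(T)/8<0$, and integrate back to $t=0$. This
is possible because eqs.~(\ref{qv}) are successively linear. The product
$v\exp\{-\int_0^t(q-\gamma)\,dt'\}$ is nondecreasing, whence $v<0$ on $[0,T]$.
Then $\dot x_0<0$, so $x_0>0$ for $t<T$. Also $x_1-x_0=q/m>0$, so $a>0$ and
$\dot x_1>0$, which gives $x_1<1/2$ for $t<T$. The layer thus lies inside the
sample and carries a negative current throughout $[0,T]$.

\medskip\noindent
(B) {\it In a unipolar sample, for any three--dimensional initial distribution,
any total charge and any $D\ge0$, one has $J(t)\ge0$ for all $t\ge T_\gamma$.
For $D=0$ and every $T<T_\gamma$, there is a uniform plane layer with $J(t)<0$
on the whole interval $[0,T]$.}
\medskip

For plane unipolar profiles more can be said. Equation (\ref{ident}) reduces to
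$J=q[1+q(a-1/2)]$, where $a$ is now the centre of the remaining charge $q$.
This is a form of the classical expression of the current through the fields
at the electrodes \cite{MR,Lind,GP}. It has the same form as the thin--layer
formula of Ref.~\cite{YY}. By eq.~(\ref{m}), $p\le1/t$. Under this restriction,
$a$ is smallest when the charge fills the interval $[0,qt]$, so $a\ge qt/2$.
Hence $J<0$ requires $t<(q-2)/q^2$. The last function increases up to $q=4$,
where it has its maximum. Since $q\le P$, a negative current requires $P>2$ and
\be\label{TP}
t<T^*(P)\equiv
\begin{cases}
(P-2)/P^2 , & 2<P\le4 ,\\
1/8 , & P\ge4 .
\end{cases}
\ee

We now show that, for $D=\gamma=0$, the sign of the current on any shorter
interval is not restricted at all. It is enough to take $2<P\le4$. Fix
$0<T<T^*(P)$ and any continuously differentiable function $g$ on $[0,T]$. We
shall use the method of characteristics \cite{MR} in the reverse direction, to
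construct a profile whose current is $j(t)\equiv\lambda^2g(t)$, with a small
$\lambda>0$. Define
$$ q(t)\equiv P-2\lambda t ,\qquad
E_0(t)\equiv\frac jq-\frac q2 ,\qquad E_1(t)\equiv\frac jq+\frac q2 , $$
$$ c(t)\equiv\int_0^tj(s)\,ds ,\qquad K(t)\equiv\int_0^tc(s)\,ds ,\qquad
\xi_i(t)\equiv E_i(t)-c(t) . $$
Then $\xi_1-\xi_0=q>0$, $\dot\xi_0=\lambda+O(\lambda^2)$ and
$\dot\xi_1=-\lambda+O(\lambda^2)$. Label the carriers by
$\xi\in[\xi_0(0),\xi_1(0)]$, an interval $d\xi$ carrying the charge $d\xi$, and
let them move according to
\be\label{traj}
x(\xi,t)=X(\xi)+\xi t+K(t) .
\ee

For the two outer groups of labels, define the initial positions by
\be\label{wings}
X(\xi_0(s))=-s\xi_0(s)-K(s) ,\qquad X(\xi_1(s))=1-s\xi_1(s)-K(s) ,
\ee
where $0\le s\le T$. The $s$--derivatives of these expressions are
$P/2+O(\lambda)$ and $-P/2+O(\lambda)$. So $dX/d\xi>0$ in both groups, and they
occupy intervals of length $PT/2+O(\lambda)$ adjoining the two contacts. For
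the remaining labels, $\xi_0(T)<\xi<\xi_1(T)$, let $X$ grow linearly from
$a-\lambda$ to $a+\lambda$. We fix $a$ by the condition $U(0)=1$, where
\be\label{U}
U(t)\equiv E_0(t)+\int_{\xi_0(t)}^{\xi_1(t)}[1-x(\xi,t)]\,d\xi .
\ee
This condition is linear in $a$ and gives $a=1/2-1/P+O(\lambda)$. The
inequality $T<T^*(P)$ is the same as $PT/2<1/2-1/P$. Hence, for small
$\lambda$, the middle group lies strictly between the outer ones. Then
$x(\xi,t)$ increases strictly with $\xi$. It defines a bounded density, equal
to $1/\prt_\xi x$ within the groups and to zero in the two gaps.

It remains to verify the equations. By eq.~(\ref{wings}), $x(\xi_0(t),t)=0$ and
$x(\xi_1(t),t)=1$. So the sample contains exactly the labels between $\xi_0(t)$
and $\xi_1(t)$, and no carriers enter it. Put $E(x,t)=E_0(t)+\int_0^xp\,dy$. At
the carrier $\xi$ this field equals $E_0+\xi-\xi_0=\xi+c$, which is the velocity
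in eq.~(\ref{traj}). Thus the continuity and Poisson equations hold. The
current is
$$ J=\int_{\xi_0}^{\xi_1}(\xi+c)\,d\xi=\frac12\left(E_1^2-E_0^2\right)=j . $$
Finally, the voltage $\int_0^1E\,dx$ is the function (\ref{U}), and
$\dot U=\dot E_0-\dot\xi_0-J=0$. So $U=1$ at all times up to $T$.

\medskip\noindent
(C) {\it Let $P>2$. For plane unipolar profiles of charge at most $P$, and any
$D,\gamma\ge0$, one has $J(t)\ge0$ for $t\ge T^*(P)$. If $D=\gamma=0$ and
$0<T<T^*(P)$, then for every $g\in C^1[0,T]$ and every sufficiently small
$\lambda>0$ there is such a profile with $J(t)=\lambda^2g(t)$ exactly on
$[0,T]$.}
\medskip

The choice $g=-1$ shows that $T^*(P)$ is the exact maximal lifetime. The choice
$g=\cos\omega t$ shows that, under a constant voltage, a single kind of
carriers can reverse the current any prescribed number of times.

With two kinds of carriers, the density bound (\ref{m}) is lost, since a dense
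neutral plasma need not expand. A limit independent of the charges can still be
obtained by following the field. Return to eqs.~(\ref{cont}) and
(\ref{poisson}), with arbitrary mobilities but with $D_1=D_2=D$ and
$\gamma_1=\gamma_2=\gamma$. We may also add to both equations (\ref{cont}) the
same source $R$, describing any generation and recombination of pairs that
keeps the densities nonnegative and bounded on finite time intervals. Subtract
the two equations and integrate in $x$. The source cancels, and
\be\label{amp}
\prt_tE=D\prt_x^2E-\sigma E+\gamma(1-E)+J(t) .
\ee
The constant of integration has been fixed by the voltage condition, using
$\prt_xE=p-n=0$ at the contacts when $D>0$.

Let $\ell(t)$ be the length of the set where $E<0$, and put
$$ Z\equiv\int_0^1(-E)_+\,dx ,\qquad B_\pm\equiv\int_0^1\sigma\,(\pm E)_+\,dx . $$
Then $\int_0^1E_+\,dx=1+Z$ and $J=B_+-B_-$. We use the standard convexity
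argument behind Kato's inequality \cite{Kato}. Multiply eq.~(\ref{amp}) by
$\Phi'(E)$, with $\Phi$ smooth and convex, and integrate over the sample and
over a time interval. The diffusion term contributes
$-D\iint\Phi''(E)(\prt_xE)^2\le0$. Let $\Phi(E)\to(-E)_+$, with $\Phi'$ tending
boundedly to $-1$ for $E<0$ and to zero for $E\ge0$. The relaxation term is
nonpositive in this limit, and we obtain, in integrated form,
\be\label{Z}
\dot Z\le-B_--\ell J=-(1-\ell)B_--\ell B_+ .
\ee
In particular, $Z$ never increases, and eq.~(\ref{Z}) holds for almost all $t$.

While $Z>0$, the field takes both signs, so it has a zero and $0<\ell<1$. Since
$\sigma\ge p+n\ge|\prt_xE|$, integration from this zero to the maximum or to
the minimum of $E$ gives $B_\pm\ge\frac12[\max(\pm E)]^2$. A maximum is not
less than a mean value. Hence
\be\label{B}
B_\pm\ge\frac{e_\pm^2}{2} ,\qquad e_-\equiv\frac Z\ell ,\qquad
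e_+\equiv\frac{1+Z}{1-\ell} .
\ee
Apply the inequality of arithmetic and geometric means to the three numbers
$(1-\ell)e_-^2$, $\ell e_+^2/2$ and $\ell e_+^2/2$. Equations (\ref{Z}) and
(\ref{B}) yield
$$ -\dot Z\ge\frac12\left[(1-\ell)e_-^2+\ell e_+^2\right]\ge
\frac{3}{2^{5/3}}\,\frac{Z^{2/3}(1+Z)^{4/3}}{1-\ell} , $$
and therefore
\be\label{ext}
\frac{d}{dt}\Big(\frac{Z}{1+Z}\Big)^{1/3}\le-2^{-5/3} .
\ee
The differentiated quantity is less than one. So $Z$ vanishes before the time
$2^{5/3}$, and it stays zero afterwards.

Next, consider the moments when $J<0$. Then $B_->B_+$ and $Z>0$. Put
$$ S\equiv\int_0^1|E|\,dx=1+2Z=\ell e_-+(1-\ell)e_+ . $$
If $e_+\ge e_-$, then eqs.~(\ref{Z}) and (\ref{B}) give
$-\dot S\ge2B_+\ge e_+^2\ge S^2$. If $e_->e_+$, then $\ell<1/2$ by the
definition of $e_\pm$, and
$$ -\dot S\ge(1-\ell)e_-^2+\ell e_+^2\ge\ell e_-^2+(1-\ell)e_+^2\ge S^2 . $$
Thus $1/S$ never decreases, grows at least at unit rate whenever $J<0$, and
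cannot exceed one. We arrive at the last result.

\medskip\noindent
(D) {\it Let $D_1=D_2\ge0$ and $\gamma_1=\gamma_2\ge0$. For any plane profiles,
any charges and mobilities, and any generation and recombination of pairs, the
total time during which $J<0$ is at most
\be\label{total}
1-\left[\int_0^1|E(x,0)|\,dx\right]^{-1}<1 .
\ee
For $t\ge2^{5/3}$, the field is nonnegative throughout the sample, and
$J(t)\ge0$.}
\medskip

Two points remain to be discussed: (i) what the bounds mean for measurements,
and (ii) how far they extend.

In dimensional units, result (B) says that a negative unipolar current observed
at a time $t$ after the charge was deposited implies
\be\label{mob}
\mu<\frac{L^2}{8V_0t} .
\ee
The use of the effect for finding mobilities was proposed in
Refs.~\cite{YY,YYS}, in the latter by fitting calculated curves. Inequality
(\ref{mob}) needs no knowledge of the dose, the shape of the beam, the
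diffusion coefficient or the relaxation width. Conversely, a known mobility
sets the time resolution required to see the effect. For $L=0.1$~cm,
$\mu=500$~cm$^2$/V\,s and $V_0=10^3$~V, no unipolar distribution gives a
negative current later than $2.5$~ns.

All the results assume constant mobilities and absorbing contacts. They do not
cover the Neumann conditions preferred in the computations of
Refs.~\cite{YY,YYS,YY2,YY3}, which allow carriers to enter the sample. Result
(A) is exact for each value of $D_i$ and $\gamma_i$, although the delayed
reversal constructed in its proof may come very early. The limits in (B) and
(C) hold for every $D$, and their optimality has been shown for $D=0$. The
constants in (D) are not claimed to be optimal. The layer used in (B), made of
the slower carriers, shows that the best universal bound on the total duration
lies between $1/8$ and $1$. Whether such a bound exists for $D_1\ne D_2$ is
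left open.

To summarize, the sufficient condition known for thin layers at the initial
moment has been replaced by the necessary and sufficient condition (\ref{crit})
on the charges, valid for all plane profiles and all times. The lifetime of the
negative current in a unipolar sample has the sharp limit $L^2/8\mu V_0$, even
for three--dimensional distributions, and within this limit any number of
reversals can occur. In a bipolar sample satisfying the assumptions of (D), the
current is negative for less than one transit time in total.

\end{document}
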